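\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bfseries Wilson-line Scalars as Pseudo-Nambu-Goldstone Bosons in Flux Compactifications and Their Two-loop Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a six-dimensional U(1)$^r$ gauge theory on a magnetized torus in which every fermion feels the flux. All $r$ complex Wilson-line scalars are massless at one loop, although translations protect only one in each decoupled sector. We obtain the complete two-loop potential in closed form for arbitrary charges, fluxes and gauge couplings, and show that its dependence on the Wilson lines is finite. For generic couplings its only flat directions are the Nambu-Goldstone ones. For an open set of couplings with any spectrum, and for every U(1)$^2$ model with two fermions, we find the vacuum and show that all unprotected scalars have positive masses. The chiral zero modes are preserved. We give an anomaly-free example and extend the potential to $T^{2d}$.
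\end{abstract}

\tableofcontents

\section{Introduction}

The Standard Model takes the chirality of its fermions, their replication and the lightness of its scalar as inputs. Gauge theories with magnetized extra dimensions bear on all three. The flux produces degenerate chiral zero modes in four dimensions (4D) \cite{Witten,Bachas,CIM}. The internal components of the gauge field supply Wilson-line (WL) scalars, whose potential arises only from quantum effects \cite{Hosotani}.

For a single U(1) on a magnetized torus this potential is flat. The one-loop mass cancels \cite{BDDS,GL}, as it also does in SU(2) Yang-Mills theory \cite{HM1}. The reason is a shift symmetry inherited from translations, which holds at every order \cite{BDD}. Honda and Shibasaki \cite{HS} identified the WL scalar as a Nambu-Goldstone (NG) boson through the momentum operators, verified the cancellation at two loops, and argued that the full potential is flat. The NG modes of $T^{2d}$ were studied in ref.~\cite{HOTU}.

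Ref.~\cite{HS} closes by asking how WL scalars can become massive pseudo-NG bosons without losing chirality and generations. Masses have since been obtained from added interactions that break the shift symmetry \cite{HM2}, and from orbifold fixed points, where the mass is logarithmically divergent \cite{MT}. Fields that feel no flux give the usual one-loop potential to the WL phases they couple to \cite{KOT}, but such fermions have no chiral zero modes. The closest earlier work is the observation of ref.~\cite{BDDS} that a theory with several U(1) factors can contain pseudo-NG WL scalars, and the one-loop study of U(1)$\times$U(1) in ref.~\cite{Franken}. When every field feels the flux, however, the one-loop potential is flat in all directions. To our knowledge, the potential that lifts the unprotected directions has not been computed.

In this paper, we compute it for a U(1)$^r$ theory with any set of such fermions, with no added interaction and no fixed point. The complete two-loop potential is eq.~(\ref{V2}), and it reduces to the flat potential of ref.~\cite{HS} for $r=1$. It gives a converse to the NG argument: for generic couplings, no flat direction survives except those required by translations. Under a sign condition, which holds on an open set of couplings for every spectrum, we also determine the vacuum and the mass matrix (\ref{Hess}). The unprotected scalars then have finite positive masses.

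Two known facts enter the calculation. Landau-level densities on a torus are not uniform \cite{Onofri}, because Polyakov loops leave only discrete translations unbroken \cite{AW}; see ref.~\cite{Tiburzi} for a related effect in field theory. Also, graphs made of two tadpoles joined by a photon contribute to effective actions in external fields \cite{GK}.

Section \ref{sec2} sets up the theory and derives a trace formula. Section \ref{sec3} identifies the scalars that are massless to all orders. Section \ref{sec4} contains the two-loop potential, the masses, examples and the extension to $T^{2d}$. Section \ref{sec5} is a summary.

\section{Gauge Theory on a Magnetized Torus}
\label{sec2}

We work in Euclidean signature on $\R^4\times T^2$, with $T^2=\R^2/\Z^2$. The indices are $M=(\mu,m)$ with $m=5,6$, and $\epsilon_{56}=1$. The Lagrangian is
\begin{align}
\label{Lag}
\mathcal{L}=\frac14 (G^{-1})_{ij}F^i_{MN}F^j_{MN}
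+\sum_a\overline{\Psi}_a\Gamma^M(\partial_M-iq_a\cdot A_M)\Psi_a .
\end{align}
The positive definite $r\times r$ matrix $G$ contains the squared gauge couplings and the kinetic mixing. The $\Psi_a$ are finitely many Weyl fermions of either chirality, and their charges $q_a\in\Z^r$ span $\R^r$. An $L$-loop vacuum graph is of order $G^{L-1}$. Higher-dimensional operators are included as counterterms, from the order at which they are needed. Anomalies do not affect the calculation, and an anomaly-free spectrum is given in section \ref{examples}.

The background is
\begin{align}
\langle A_m\rangle=-\pi f\,\epsilon_{mn}x_n+\alpha_m ,\qquad f\in\Z^r,\quad \alpha_m\in\R^r .
\end{align}
The $\alpha_m$ form $r$ complex WL scalars, with kinetic term $\frac12\partial_\mu\alpha_m^TG^{-1}\partial_\mu\alpha_m$. The fermion $\Psi_a$ feels the flux number and the WL phases
\begin{align}
N_a=q_a\cdot f,\qquad \theta_{a,m}=q_a\cdot\alpha_m .
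\end{align}
We assume throughout that $N_a\neq0$ for all $a$, so that $\Psi_a$ has $|N_a|$ chiral zero modes. It is convenient to define
\begin{align}
u_a=\frac{q_a}{N_a},\qquad g_{ab}=u_a^TGu_b .
\end{align}
Note that $u_a\cdot f=1$, and that $u_a=u_b$ exactly when $q_a$ and $q_b$ are proportional.

Let us consider one fermion and drop the label $a$. We set $B=2\pi N$ and $\B_{mn}=B\epsilon_{mn}$. From now on $x$ denotes the position on the torus. The boundary condition is
\begin{align}
\label{bc}
\Psi(x+\ell)=\chi(\ell)\,e^{\frac i2\ell\cdot\B x}\,\Psi(x),\qquad
\chi(\ell)=(-1)^{N\ell_5\ell_6},\qquad \ell\in\Z^2 .
\end{align}
The covariant momentum $\Pi=-i\partial+\frac12\B x-\theta$ and the guiding center $X=x-\B^{-1}\Pi$ satisfy
\begin{align}
[\Pi_m,\Pi_n]=i\B_{mn},\qquad [X_m,\Pi_n]=0,\qquad [X_m,X_n]=i(\B^{-1})_{mn}.
\end{align}
The space of mode functions is the product of an oscillator space, on which $\Pi$ acts, and an $|N|$-dimensional degeneracy space. A Kaluza-Klein (KK) mode of the gauge field, with momentum $k\in2\pi\Z^2$, factorizes as
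\begin{align}
e^{ik\cdot x}=T_k\,e^{ik\cdot\B^{-1}\Pi},\qquad T_k=e^{ik\cdot X}.
\end{align}
The operators $T_k$ act on the degeneracy space and obey
\begin{align}
T_kT_{k'}=e^{-\frac i2k\cdot\B^{-1}k'}\,T_{k+k'}=e^{-ik\cdot\B^{-1}k'}\,T_{k'}T_k .
\end{align}
Hence $\tr T_k=0$ unless $k\cdot\B^{-1}k'\in2\pi\Z$ for every $k'$, that is, unless $k=\B\ell$ with $\ell\in\Z^2$. For such $k$, we have $T_k=e^{-i\ell\cdot\B x}e^{i\ell\cdot\Pi}$ and
\begin{align}
e^{i\ell\cdot\Pi}\Psi(x)=e^{\frac i2\ell\cdot\B x-i\ell\cdot\theta}\,\Psi(x+\ell).
\end{align}
The boundary condition then gives
\begin{align}
\label{T}
T_{\B\ell}=\chi(\ell)\,e^{-i\ell\cdot\theta}\,\mathbf{1}.
\end{align}
The algebra of $\Pi$ does not involve $\theta$. Therefore, for functions $O_j(\Pi)$ that make the trace converge,
\begin{align}
\label{trace}
\Tr\prod_{j}\left[e^{ik_j\cdot x}O_j(\Pi)\right]=
\begin{cases}
C\,e^{-i\ell\cdot\theta} & \text{if } \sum_jk_j=\B\ell,\ \ell\in\Z^2,\\
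0 & \text{otherwise},
\end{cases}
\end{align}
where $C$ is independent of $\theta$. We call $\ell$ the winding number of the trace.

\section{Wilson-line Scalars as NG Bosons}
\label{sec3}

The effective potential $V(\alpha)$ is the vacuum energy density at fixed $\alpha$, with the massive KK modes integrated out. It is the sum of the connected vacuum graphs that cannot be split by cutting a zero-mode line of the gauge field. Graphs that can be split at a massive line are included.

Every fermion loop has the form (\ref{trace}). This remains true with proper-time or Pauli-Villars regulators, and with local counterterms, which conserve the number of each species. Consider a graph whose loops have species $a_1,a_2,\dots$ and winding numbers $\ell_1,\ell_2,\dots$. KK momentum is conserved along photon lines and at vertices, so the momenta absorbed by all the loops add up to zero. Each term of the graph thus depends on $\alpha$ only through
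\begin{align}
\label{rule}
\exp\Big(-i\sum_j\ell_j\cdot\theta_{a_j}\Big),\qquad\text{with}\quad \sum_jN_{a_j}\ell_j=0 .
\end{align}
In particular, \emph{a graph with only one fermion loop is independent of $\alpha$}, since $N_a\ell=0$ forces $\ell=0$.

We say that $a$ and $b$ are linked if $g_{ab}\neq0$, and we call a connected set of linked species, taken as large as possible, a sector. Let $c$ be the number of sectors. Generically $c=1$. The charges of different sectors span $G$-orthogonal subspaces, whose direct sum is $\R^r$. For each sector $S$ there is therefore a unique $f_S\in\R^r$ with $u_a\cdot f_S=1$ for $a\in S$ and $u_a\cdot f_S=0$ otherwise.

The photon propagator between different sectors vanishes, so a connected graph involves only one sector. By eq.~(\ref{rule}), $V$ is invariant at every order under
\begin{align}
\label{shift}
\alpha_m\to\alpha_m+\sum_St_{S,m}\,f_S,\qquad t_{S,m}\in\R .
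\end{align}
These directions are $c$ complex NG bosons, one for the translations of each sector. For $r=1$ this is the result of refs.~\cite{BDD,HS}. The question is what happens to the other $r-c$ complex scalars.

\section{Quantum Corrections}
\label{sec4}

\subsection{One-loop Corrections}

The one-loop potential is flat in all directions by eq.~(\ref{rule}). However, the one-loop tadpoles of the massive KK modes do not vanish, and we need them at the next order.

Consider one fermion in a background $A_m(x)$. Its 4D masses are given by the internal Dirac operator $\D=\sigma_m\Pi_m$, where $\sigma_5$ and $\sigma_6$ denote the first two Pauli matrices. A 4D Dirac fermion of mass $M$ contributes $2\int ds\,s^{-1}(4\pi s)^{-2}e^{-sM^2}$ to the energy density. Each such fermion corresponds to two eigenvectors of $\D^2$. Thus, for either 6D chirality,
\begin{align}
U=\frac{1}{16\pi^2}\int_0^\infty\frac{ds}{s^3}\Tr e^{-s\D^2}.
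\end{align}
Under a variation of $q\cdot A_m$ by $e_me^{ik\cdot x}$, with a polarization vector $e_m$, this changes by
\begin{align}
\label{dU}
\delta U=\frac{1}{8\pi^2}\int_0^\infty\frac{ds}{s^2}\,e_m\Tr\left(e^{ik\cdot x}\sigma_m\D\,e^{-s\D^2}\right).
\end{align}
The trace vanishes unless $k=\B\ell$. In appendix \ref{appA} we show that it then equals
\begin{align}
\label{tad}
-i\chi(\ell)e^{-i\ell\cdot\theta}\,\frac{|NB|\,\ell_m}{2\sinh^2(|B|s)}
\exp\left[-\frac{|B|}{4}|\ell|^2\coth(|B|s)\right].
\end{align}
It is zero for $\ell=0$. For $\ell\neq0$ the $s$ integral converges at both ends, and we obtain
\begin{align}
\label{current}
\delta U=-i\chi(\ell)e^{-i\ell\cdot\theta}\,e\cdot j(\ell),\qquad
j(\ell)=\frac{|N|^3}{4}\,I\!\left(\frac\pi2|N||\ell|^2\right)\ell ,
\end{align}
where
\begin{align}
\label{I}
I(z)=\int_0^\infty\frac{e^{-z\coth v}}{v^2\sinh^2v}\,dv
=\int_1^\infty\frac{e^{-zy}}{(\operatorname{arcoth}y)^2}\,dy .
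\end{align}
This vacuum current is transverse, since $k\cdot\ell=0$. The tadpoles of $A_\mu$ vanish by 4D Lorentz invariance.

With $y=\coth v$, the inequalities $\tanh v\le v\le\sinh v$ read $y^2-1\le v^{-2}\le y^2$. They give
\begin{align}
\label{Ibound}
e^{-z}\left(\frac{2}{z^2}+\frac{2}{z^3}\right)\le I(z)\le e^{-z}\left(\frac1z+\frac{2}{z^2}+\frac{2}{z^3}\right).
\end{align}
As a check of the normalization, the formal limit $N\to0$ gives $j(\ell)\to4\ell/(\pi^3|\ell|^6)$. This matches the derivative of the standard potential without flux, $4\pi^{-3}\sum_{\ell\neq0}e^{-i\ell\cdot\theta}/|\ell|^6$.

\subsection{Two-loop Corrections}

There are three kinds of contribution of order $G$:
\begin{enumerate}
\item a fermion loop with an internal photon line;
\item counterterm graphs, which at this order have at most one fermion loop;
\item two fermion tadpoles joined by a massive photon line.
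\end{enumerate}
The first two contain all the divergences, but they are independent of $\alpha$ by eq.~(\ref{rule}). Four-fermion counterterms, which could join two loops, first contribute at order $G^2$. The whole two-loop dependence on $\alpha$ therefore comes from the third kind.

To evaluate it, we write the transverse fluctuation as $\sum_{k\neq0}\hat A_m(k)e^{ik\cdot x}$. Its energy, to the order required, is
\begin{align}
\sum_{k\neq0}\left[\frac{|k|^2}{2}\hat A_m(k)^\dagger G^{-1}\hat A_m(k)+\hat A_m(k)\cdot Y_m(k)\right],
\end{align}
where eq.~(\ref{current}) gives the source
\begin{align}
Y_m(k)=-i\sum_{a:\ \ell_a=\B_a^{-1}k\,\in\,\Z^2}q_a\,\chi_a(\ell_a)\,e^{-i\ell_a\cdot\theta_a}\,j_{a,m}(\ell_a).
\end{align}
The longitudinal modes have no source, so the result is gauge independent. Eliminating $\hat A$ gives $-\frac12\sum_{k\neq0}Y_m^\dagger GY_m/|k|^2$. The terms with a single species are constant. Dropping constants from now on, we find
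\begin{align}
\label{V2gen}
V^{(2)}=-\sum_{a<b}q_a^TGq_b\sum_{k\neq0}\chi_a(\ell_a)\chi_b(\ell_b)\,
\frac{j_a(\ell_a)\cdot j_b(\ell_b)}{|k|^2}\cos(\ell_a\cdot\theta_a-\ell_b\cdot\theta_b),
\end{align}
where the inner sum runs over $k=\B_a\ell_a=\B_b\ell_b$ with $\ell_a,\ell_b\in\Z^2$.

Let $K_{ab}$ be the least common multiple of $|N_a|$ and $|N_b|$. The allowed winding numbers are $\ell_a=K_{ab}\nu/N_a$ and $\ell_b=K_{ab}\nu/N_b$ with $\nu\in\Z^2$, and $|k|=2\pi K_{ab}|\nu|$. Write $|N_a|=hp_a$ and $|N_b|=hp_b$ with $p_a,p_b$ coprime. Then
\begin{align}
\label{parity}
\frac{K_{ab}^2}{|N_a|}+\frac{K_{ab}^2}{|N_b|}=h\,p_ap_b(p_a+p_b)
\end{align}
is always even, so $\chi_a(\ell_a)\chi_b(\ell_b)=1$. Inserting eq.~(\ref{current}), we arrive at the complete two-loop potential,
\begin{align}
\label{V2}
\boxed{\;V^{(2)}=-\sum_{a<b}J_{ab}\sum_{\nu\in\Z^2\setminus\{0\}}W_{ab}(|\nu|^2)\cos(\nu\cdot\phi_{ab})\;}
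\end{align}
with
\begin{align}
J_{ab}&=\frac{|N_aN_b|^3}{64\pi^2}\,g_{ab}, &
\phi_{ab,m}&=K_{ab}\,(u_a-u_b)\cdot\alpha_m ,\\
W_{ab}(w)&=I\!\left(\frac{\pi K_{ab}^2}{2|N_a|}w\right)I\!\left(\frac{\pi K_{ab}^2}{2|N_b|}w\right). &&
\end{align}
By eq.~(\ref{Ibound}), the series and all its derivatives converge absolutely. No subtraction has been made in it, so it is independent of the renormalization scheme.

The formula has a simple meaning. Each fermion produces a current pattern of period $1/|N_a|$ on the torus, whose position is set by $\theta_a/N_a$. A translation moves all the patterns together and costs no energy. A relative displacement changes their magnetic interaction through the Fourier modes they share. For $r=1$ all the $u_a$ coincide and $V^{(2)}$ is constant, in agreement with ref.~\cite{HS}.

The induced field strength has zero integral over the torus. The index of each Dirac operator is therefore unchanged, and the $|N_a|$ chiral zero modes remain.

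\subsection{Effective Potential}
\label{masses}

We now derive two consequences of eq.~(\ref{V2}). The first concerns flat directions.

\medskip
\noindent\textbf{(A)} \emph{Fix any charges and any flux with all $N_a\neq0$. For all $G$ outside a finite union of hyperplanes, the only continuous shifts that leave $V^{(2)}$ invariant are the translations $\alpha_m\to\alpha_m+t_mf$.}
\medskip

The point is to exclude cancellations between different pairs. For each pair with $u_a\neq u_b$, consider the two Fourier modes $e^{i\phi_{ab,5}}$ and $e^{i\phi_{ab,6}}$. The total coefficient of either mode in $V^{(2)}$ is a finite sum of terms $-J_{a'b'}W_{a'b'}$, and hence is a linear function of $G$. At the symmetric matrix $G=ff^T$ all $g_{a'b'}$ equal $1$, so every term is negative. The linear function is thus not identically zero.

Away from the zeros of these finitely many functions, all the chosen modes are present. A continuous shift $\delta\alpha$ that preserves $V^{(2)}$ must then satisfy $(u_a-u_b)\cdot\delta\alpha_m=0$ for all $a,b$. So $u_a\cdot\delta\alpha_m$ has a common value $t_m$. Since the $u_a$ span $\R^r$, it follows that $\delta\alpha_m=t_mf$. This proves (A).

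To find the vacuum, we need the shape of the pair potential
\begin{align}
F_{ab}(\phi)=\sum_{\nu\neq0}W_{ab}(|\nu|^2)\cos(\nu\cdot\phi).
\end{align}
By the second form of eq.~(\ref{I}), $W_{ab}$ is a product of Laplace transforms of positive functions. Hence there is a positive measure $\rho_{ab}$ such that
\begin{align}
\label{Laplace}
W_{ab}(w)=\int_{E_{ab}}^\infty e^{-tw}\,d\rho_{ab}(t),\qquad
E_{ab}=\frac\pi2K_{ab}^2\left(\frac1{|N_a|}+\frac1{|N_b|}\right).
\end{align}
It follows that
\begin{align}
F_{ab}(\phi)=\int_{E_{ab}}^\infty\left[\vartheta_t(\phi_5)\vartheta_t(\phi_6)-1\right]d\rho_{ab}(t),
\end{align}
where, by the Jacobi triple product,
\begin{align}
\vartheta_t(\varphi)=\sum_{n\in\Z}e^{-tn^2+in\varphi}
=\prod_{n\ge1}(1-e^{-2nt})\left(1+2e^{-(2n-1)t}\cos\varphi+e^{-(4n-2)t}\right).
\end{align}
Every factor is positive, and $\vartheta_t$ has a strictly positive derivative with respect to $\cos\varphi$. Therefore, modulo $2\pi$, $F_{ab}$ has a unique maximum at $(0,0)$ and a unique minimum at $(\pi,\pi)$. Its Hessians there are $-\kappa^+_{ab}\delta_{mn}$ and $\kappa^-_{ab}\delta_{mn}$, where
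\begin{align}
\label{kappa}
\kappa^+_{ab}=\frac12\sum_{\nu\neq0}|\nu|^2W_{ab}(|\nu|^2),\qquad
\kappa^-_{ab}=\frac12\sum_{\nu\neq0}(-1)^{\nu_5+\nu_6+1}|\nu|^2W_{ab}(|\nu|^2).
\end{align}
Both are strictly positive, because $\vartheta_t''(0)<0<\vartheta_t''(\pi)$.

We call a model unfrustrated if there is an $\alpha$ at which, modulo $2\pi$, $\phi_{ab}=(0,0)$ whenever $g_{ab}>0$ and $\phi_{ab}=(\pi,\pi)$ whenever $g_{ab}<0$. There are two large classes of such models.
\begin{itemize}
\item Models with all $g_{ab}\ge0$, for which $\alpha=0$ works. For \emph{every} spectrum this class contains a non-empty open cone of couplings, since $g_{ab}>0$ for all positive definite $G$ near $ff^T$.
\item Models with $r$ fermions whose links form no cycle, with any signs. The charges are then linearly independent, so the $u_a\cdot\alpha_m$ are independent variables and the conditions can be solved link by link. This includes every U(1)$^2$ model with two fermions.
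\end{itemize}

\noindent\textbf{(B)} \emph{In an unfrustrated model, at every global minimum of $V^{(2)}$, the squared masses of the $r$ complex WL scalars are the eigenvalues of $GH$, where}
\begin{align}
\label{Hess}
H=\sum_{a<b}|J_{ab}|\,K_{ab}^2\,\kappa_{ab}\,(u_a-u_b)(u_a-u_b)^T
\end{align}
\emph{and $\kappa_{ab}=\kappa^\pm_{ab}$ according to the sign of $g_{ab}$. Exactly $r-c$ of them are positive. The remaining $c$ are the NG bosons of section \ref{sec3}.}
\medskip

Indeed, all the terms $-J_{ab}F_{ab}$ can be minimized at once, so every global minimum minimizes each of them. Their Hessians add up to $H\delta_{mn}$, and the kinetic matrix is $G^{-1}$. The matrix $GH$ is similar to $G^{1/2}HG^{1/2}$, which is positive semidefinite and has the same rank as $H$.

Finally, $v^THv=0$ holds exactly when $u_a\cdot v=u_b\cdot v$ for every linked pair. This means that $u_a\cdot v$ is constant on each sector, or that $v$ is a combination of the $f_S$. The kernel therefore consists precisely of the directions (\ref{shift}), which proves (B).

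\subsection{Examples}
\label{examples}

First, we take $r=2$ with two fermions and $g_{12}\neq0$. One complex scalar is massless to all orders, and the other has
\begin{align}
m^2=\frac{|N_1N_2|^3K_{12}^2}{64\pi^2}\,|g_{12}|\,(g_{11}+g_{22}-2g_{12})\,\kappa_{12}>0 .
\end{align}
Eq.~(\ref{Laplace}) implies $W_{12}(w)\le W_{12}(1)e^{-E_{12}(w-1)}$ for $w\ge1$, and $E_{12}\ge\pi$. Hence
\begin{align}
\kappa_{12}^\pm=2W_{12}(1)\left[1+O(e^{-E_{12}})\right].
\end{align}
By eq.~(\ref{Ibound}), $\kappa_{12}$ equals $e^{-E_{12}}$ up to factors bounded by powers of the fluxes. For coprime fluxes the exponent is cubic,
\begin{align}
E_{12}=\frac\pi2|N_1N_2|\left(|N_1|+|N_2|\right).
\end{align}
For instance, $(N_1,N_2)=(3,3)$, $(2,3)$ and $(3,4)$ give $E_{12}=3\pi$, $15\pi$ and $42\pi$.

Next, we give an anomaly-free chiral model. For $n=0,\dots,5$, we take $\binom5n$ Weyl fermions with charge $(1,n)$ and 6D chirality $(-1)^n$. The sum $\sum_n(-1)^n\binom5nP(n)$ vanishes for every polynomial $P$ of degree at most four. Thus all local gauge, mixed and gravitational anomalies cancel.

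With $f=(3,0)$, every fermion has three zero modes. Written as left-handed 4D fields, these have charges $(-1)^n(1,n)$ up to a common sign. No two of these charges are opposite, so the spectrum is chiral.

For $G=\mathrm{diag}(g_1^2,g_2^2)$ we have $g_{ab}=(g_1^2+nn'g_2^2)/9>0$, and $\alpha=0$ is a vacuum. The sums needed in eq.~(\ref{Hess}) are
\begin{align}
\sum_{n<n'}\binom5n\binom5{n'}(n-n')^2=1280,\qquad
\sum_{n<n'}\binom5n\binom5{n'}nn'(n-n')^2=6400 .
\end{align}
The WL scalar of the first U(1) is the NG boson. That of the second has
\begin{align}
m^2=\frac{810}{\pi^2R^2}\,g_2^2\,(g_1^2+5g_2^2)\sum_{\nu\neq0}|\nu|^2\,I\!\left(\frac{3\pi}{2}|\nu|^2\right)^2 ,
\end{align}
where we have restored the side length $R$ of the torus, and $g_{1,2}$ are the 4D couplings.

\subsection{Higher-dimensional Tori}
\label{higher}

Consider now Weyl fermions on $\R^4\times T^{2d}$, where $T^{2d}=\R^{2d}/\Lambda$ is any flat torus of unit volume. We assume that the antisymmetric flux matrix $\B_a$ felt by each fermion is invertible.

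The derivation of eq.~(\ref{trace}) carries over with $\Z^2$ replaced by $\Lambda$ and $2\pi\Z^2$ by its reciprocal lattice. The degeneracy is $\mathcal N=|\mathrm{Pf}(\B/2\pi)|$, and $\chi=\pm1$ is the sign in the boundary condition (\ref{bc}). The constraint in eq.~(\ref{rule}) becomes $\sum_j\B_{a_j}\ell_j=0$. Graphs with one fermion loop are again independent of $\alpha$, and each sector has $2d$ real NG bosons.

The complete two-loop potential is therefore still eq.~(\ref{V2gen}). With $|\B|=(-\B^2)^{1/2}$, the current derived in appendix \ref{appA} is
\begin{align}
\label{jgen}
j(\ell)=\frac{\mathcal N}{8\pi^2}\int_0^\infty\frac{ds}{s^2}\,
\sqrt{\det\coth(|\B|s)}\;e^{-\frac14\ell\cdot|\B|\coth(|\B|s)\ell}\;
\frac{|\B|}{\sinh(2|\B|s)}\,\ell .
\end{align}
It is finite, transverse and has Gaussian decay in $\ell$.

Suppose that the torus is a product of $d$ unit square tori, with flux $f^{(p)}$ on the $p$-th factor and no other flux. Define $N_a^{(p)}$ and $u_a^{(p)}$ for each factor. Eq.~(\ref{parity}) applies factor by factor, so $\chi_a\chi_b=1$. Eq.~(\ref{jgen}) shows that
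\begin{align}
\label{jj}
j_a(\ell_a)\cdot j_b(\ell_b)=\sum_{p=1}^d w^{(p)}_{ab}(k)\,\frac{|k^{(p)}|^2}{N_a^{(p)}N_b^{(p)}},\qquad w^{(p)}_{ab}(k)>0 .
\end{align}
A non-constant Fourier mode that involves only the WL phases of the $p$-th factor comes only from momenta $k$ in that factor. This is because $u_a^{(p')}\neq u_b^{(p')}$ for every $p'$ when the charges are not proportional. At $G=f^{(p)}f^{(p)T}$ all contributions to such a mode have the same sign. The proof of (A) thus applies to each factor, and for generic $G$ the only flat directions are the $2d$ translations.

If $q_a^TGq_b\,N_a^{(p)}N_b^{(p)}\ge0$ for all $a,b,p$, then eq.~(\ref{V2gen}) is a sum of cosines with non-positive coefficients, and $\alpha=0$ is a global minimum. The modes with $k$ in a single factor already restrict the kernel of the Hessian to the NG directions, as in (B). The other $2d(r-c)$ real scalars have positive squared masses.

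Some assumption on the fluxes is needed for these conclusions. On $T^4$, take two fermions with $\B_1\propto dx_5\wedge dx_6+dx_7\wedge dx_8$ and $\B_2\propto dx_5\wedge dx_7+dx_8\wedge dx_6$. Both $|\B_a|$ are multiples of the identity, so $j_a$ is parallel to $\B_ak$. Since $\B_1$ and $\B_2$ anticommute, $\B_1k\cdot\B_2k=0$. In this case $V^{(2)}$ is constant for every $G$.

\section{Summary}
\label{sec5}

We have studied the WL scalars of a U(1)$^r$ gauge theory on a magnetized torus with all fermions feeling the flux. Their one-loop potential is flat. At two loops, the exchange of massive KK photons between the vacuum currents of different fermions generates the finite potential (\ref{V2}).

On $T^2$ with generic couplings, this potential removes every flat direction that is not an NG direction. In unfrustrated models we found the vacuum and showed that exactly $r-c$ complex scalars become massive. This answers the question raised in ref.~\cite{HS}: the gauge interaction alone gives calculable masses to pseudo-NG WL scalars while preserving chirality and the number of generations. We also obtained the potential on $T^{2d}$ for arbitrary non-degenerate fluxes.

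The masses are the leading terms at weak coupling for fixed flux. Higher orders need not carry the same factor $e^{-E_{ab}}$, so we do not claim that two loops dominate at large flux for fixed coupling. We have not located the minimum in frustrated models, and we have not included gravity or Yukawa interactions. The scalars considered here are gauge singlets, and an application to the Higgs field would require a non-Abelian extension.

\appendix
\section{Traces}
\label{appA}

On $T^2$ we have $\sigma_m\sigma_n=\delta_{mn}+i\epsilon_{mn}\sigma_3$ and $\D^2=\Pi^2-B\sigma_3$. For $k=\B\ell$, eq.~(\ref{T}) gives $e^{ik\cdot x}=\chi(\ell)e^{-i\ell\cdot\theta}e^{-i\ell\cdot\Pi}$. The degeneracy space contributes a factor $|N|$ to the trace in eq.~(\ref{dU}), and the spin trace is
\begin{align}
\label{spin}
\tr\left(\sigma_m\sigma_ne^{sB\sigma_3}\right)=2\left(\delta_{mn}\cosh Bs+i\epsilon_{mn}\sinh Bs\right).
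\end{align}
The oscillator $\Pi^2$ has eigenvalues $|B|(2n+1)$. Its thermal state has
\begin{align}
\tr e^{-s\Pi^2}=\frac{1}{2\sinh|B|s},\qquad
\langle\Pi_m\Pi_n\rangle=\frac B2\left(\delta_{mn}\coth Bs+i\epsilon_{mn}\right).
\end{align}
Wick's theorem then gives
\begin{align}
\tr\left(e^{-i\ell\cdot\Pi}e^{-s\Pi^2}\right)&=\frac{e^{-\frac14|B||\ell|^2\coth|B|s}}{2\sinh|B|s}\equiv Z,\\
\tr\left(e^{-i\ell\cdot\Pi}\,\Pi_n\,e^{-s\Pi^2}\right)&=-\frac{iB}{2}\left(\ell_n\coth Bs-i\epsilon_{nn'}\ell_{n'}\right)Z .
\label{osc}
\end{align}
In the contraction of eqs.~(\ref{spin}) and (\ref{osc}), the terms linear in $\epsilon$ cancel:
\begin{align}
\left(\delta_{mn}\cosh Bs+i\epsilon_{mn}\sinh Bs\right)\left(\ell_n\coth Bs-i\epsilon_{nn'}\ell_{n'}\right)=\frac{\ell_m}{\sinh Bs}.
\end{align}
The product of the two traces is thus $-i|B|\ell_mZ/\sinh|B|s$, which gives eq.~(\ref{tad}).

On $T^{2d}$, eq.~(\ref{dU}) holds with the $2d$-dimensional gamma matrices in place of $\sigma_m$. We choose orthonormal axes in which $\B$ is block diagonal, with entries $B_p\epsilon$. The spin trace vanishes if $m$ and $n$ lie in different planes. Each plane not containing $m$ contributes
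\begin{align}
2\cosh(B_ps)\,Z_p=\coth(|B_p|s)\,e^{-\frac14|B_p||\ell^{(p)}|^2\coth|B_p|s}.
\end{align}
The plane containing $m$ contributes the same expression times $-i|B_p|\ell_m/\sinh(2|B_p|s)$. Multiplying these factors and the degeneracy $\mathcal N$ gives eq.~(\ref{jgen}).

\end{document}
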